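\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hor}{\mathrm{hor}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Boundary complexes of strata of differentials]{Boundary complexes of strata of holomorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the boundary complex of every connected component of every stratum of holomorphic abelian differentials is simply connected. The fundamental group is carried by the horizontal part of the multi-scale boundary, and a surgery on flat surfaces shows that the $1$-skeleton of this part is a tree. The argument is uniform in the genus and the orders of the zeros, and does not use the classification of components of strata.
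\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topology at infinity of $\cP(\mu)$, the projectivized stratum of holomorphic differentials of type $\mu$. Here $\mu=(m_1,\ldots,m_n)$ is a nonempty list of non-negative integers with sum $2g-2$, and $\cP(\mu)\subset\cM_{g,n}$ parametrizes pointed curves $(C,z_1,\ldots,z_n)$ on which $\sum m_iz_i$ is the divisor of a holomorphic $1$-form. It is a smooth Deligne--Mumford stack of dimension $d=2g+n-2$. Its connected components were classified by Kontsevich and Zorich \cite{KZ}, and many basic questions about their topology remain open; see the survey \cite{CY}.

Each component $\cX\subset\cP(\mu)$ has a smooth compactification $\overline{\cX}$ with normal crossings boundary, the moduli space of multi-scale differentials \cite{BCGGM}. The \emph{boundary complex} $\Delta(\cX)$ is the dual complex of this boundary. Its homotopy type depends only on $\cX$ \cite{Harper}, and its reduced rational homology is the top weight cohomology of $\cX$ \cite{CGP}.

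Boissy proved that strata have one end, which means that $\Delta(\cX)$ is connected \cite{Boissy12}. Dozier and Grushevsky, with Lee, gave a proof by degeneration and extended the result to meromorphic strata of dimension at least two \cite{DG}; see also \cite{Chen}. In the introduction of \cite{DG} they ask for the structure of the boundary complex beyond its connectedness. We determine its fundamental group, for all holomorphic strata.

\begin{theorem}\label{thm:main}
For every connected component $\cX$ of every stratum $\cP(\mu)$ of holomorphic differentials, $\Delta(\cX)$ is simply connected.
\end{theorem}

The boundary of $\overline{\cX}$ has components of two kinds. Along the \emph{horizontal} boundary $D_\hor$, the curve has a node at which the differential has simple poles. Along the \emph{vertical} components, the differential shrinks on one part of the curve relative to the rest. Let $\Delta^\hor(\cX)\subset\Delta(\cX)$ be the dual complex of $D_\hor$. We deduce Theorem~\ref{thm:main} from the following two statements.

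\begin{theorem}\label{thm:vertical}
The inclusion $\Delta^\hor(\cX)\subset\Delta(\cX)$ is bijective on $\pi_0$, and surjective on $\pi_1$ for every base point.
\end{theorem}

\begin{theorem}\label{thm:horizontal}
The complex $\Delta^\hor(\cX)$ has exactly one vertex, and each of its edges is folded in half by a reflection. In particular, its $1$-skeleton is a tree.
\end{theorem}

\noindent In geometric terms, a differential with exactly two horizontal nodes can always be moved along a loop, through differentials of the same kind, so that the two nodes trade places.

\smallskip

The zeros are labeled in the definition of $\cP(\mu)$, but the labels play no essential role.

\begin{corollary}\label{cor:unlabeled}
The boundary complex of every component of a projectivized stratum of holomorphic differentials with unlabeled zeros is simply connected.
\end{corollary}

Sections~\ref{sec:structure} and~\ref{sec:removing} recall the structure of the boundary and give a criterion for discarding one of its components without losing generators of the fundamental group. In Section~\ref{sec:ends} we verify the global input for this criterion, that finite covers of strata have one end, using a theorem of Mondello \cite{Mondello}. Section~\ref{sec:reflections} contains the flat surgery behind Theorem~\ref{thm:horizontal}. The main results are proved in Section~\ref{sec:applications}.

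\begin{remark}
Mondello's theorem implies that $H^j(\cX;\Q)=0$ for $j>d+g$. Hence the reduced rational homology of $\Delta(\cX)$ vanishes in degrees less than $g+n-3$, and the vanishing of $H_1(\Delta(\cX);\Q)$ was already available for $g+n\geq5$. Such arguments do not detect torsion, or perfect quotients of $\pi_1$.

The irreducibility of $D_\hor$ is also known. It is derived in \cite{DG} from the classifications in \cite{KZ,Boissy15}, and we obtain it here without them. That every vertical component meets $D_\hor$ is shown in \cite{DG,Chen}. Proposition~\ref{prop:link} adds a connectedness statement.
\end{remark}

\begin{remark}
The analogue of Theorem~\ref{thm:main} for $\cM_{g,n}$ with $g\geq1$ is due to Allcock, Corey, and Payne \cite{ACP}. It includes the case $g=1$ of our theorem, where $\cP(\mu)=\cM_{1,n}$. We use their result that the fundamental group of a symmetric $\Delta$-complex is generated by its $1$-skeleton. The reflection that exchanges two parallel edges of a dual graph, which appears in Section~\ref{sec:reflections}, is also used there.
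\end{remark}

\section{Structure of boundary complexes of strata}\label{sec:structure}

We first recall dual complexes, following \cite{CGP}. Let $D$ be a normal crossings divisor in a smooth proper Deligne--Mumford stack over $\C$. For $p\geq0$, let $\widetilde D_p$ be the stack of points of $D$ together with an ordered list of $p+1$ distinct local analytic branches of $D$ through that point. It is smooth and proper. The $p$-simplices of $\Delta(D)$ are the connected components of $\widetilde D_p$. Reordering and forgetting branches makes $\Delta(D)$ a finite symmetric $\Delta$-complex, and we use the same symbol for its geometric realization. Each orbit of $p$-simplices under the symmetric group contributes one cell, the quotient of an open $p$-simplex by the stabilizer.

The vertices of $\Delta(D)$ are the irreducible components of $D$, and $\Delta(D)$ is connected if and only if $D$ is connected.

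\begin{definition}
An edge of $\Delta(D)$ is \emph{folded} if the corresponding component of $\widetilde D_1$ is preserved by the involution that exchanges the two branches.
\end{definition}

\noindent The two vertices of a folded edge coincide. Its cell is an interval modulo reflection, so it appears in the $1$-skeleton as a segment attached at one end only.

\medskip

Now let $\overline{\cP}(\mu)=\mathbb{P}\Xi\overline{\cM}_{g,n}(\mu)$ be the smooth proper stack of projectivized multi-scale differentials. It maps to $\overline{\cM}_{g,n}$, and contains $\cP(\mu)$ as the complement of a normal crossings divisor. We list the properties that we need. They come from the construction in \cite{BCGGM} and the description of boundary strata in \cite[Sections~3--5]{CMZ}.

\smallskip

\noindent\textbf{(M1) Points.} A point consists of a stable pointed curve, an assignment of its components to levels $0,-1,\ldots,-L$, a nonzero meromorphic differential on each component, and a prong-matching at each vertical node.

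The differentials have order $m_i$ at $z_i$, and no zeros or poles away from the marked points and nodes. A \emph{horizontal} node joins components of the same level, and the differentials have simple poles there with opposite residues. A \emph{vertical} node $e$ joins components of different levels. The orders on its upper and lower branches are $\kappa_e-1$ and $-\kappa_e-1$ for some $\kappa_e\geq1$, and there are $\kappa_e$ possible prong-matchings at $e$. The global residue condition imposes linear equations on the residues within each level below the top. These equations depend only on the \emph{level graph}, that is, the dual graph with its levels and the integers $\kappa_e$.

Two such collections of data are equivalent if they differ by rescaling the differentials, with one scalar for each level and with the prong-matchings carried along continuously. An automorphism of the pointed curve that preserves the equivalence class lifts to an automorphism of the point of the stack.

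\smallskip

\noindent\textbf{(M2) Branches.} The local branches of the boundary at a point correspond to the horizontal nodes and to the $L$ \emph{passages} between consecutive levels. The branch of a horizontal node is the locus where that node persists, and it lies in $D_\hor$. The branch of a passage lies in the vertical divisor $D_\Gamma$, where $\Gamma$ is the two-level graph obtained by contracting all edges that do not cross the passage.

\smallskip

\noindent\textbf{(M3) Product structure.} Fix a level graph. Each level has a moduli space of differentials, up to a common scalar, with the prescribed orders and residue conditions. The equivalence classes of prong-matchings form a finite orbifold covering of the product of these spaces. The locus of points with the given level graph is the quotient of this covering by the automorphism group of the graph.

\smallskip

For a two-level graph $\Gamma$ without horizontal edges, write $\cP_\Gamma^\top$ and $\cP_\Gamma^\perp$ for the two factors in (M3). Since $\mu$ is non-negative, the differentials on the top level are holomorphic. Thus a point of $\cP_\Gamma^\top$ is a list of holomorphic differentials, one for each top vertex $v$, up to a common scalar. The curve at $v$ has genus $g_v\geq1$ and has $n_v\geq1$ special points, counting both marked points and nodes. We set
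\[
N(\Gamma)=\dim\cP_\Gamma^\top+1=\sum_{v\text{ on top}}(2g_v+n_v-1).
\]

\noindent\textbf{(M4) Order of passages.} At any point, the numbers $N(\Gamma)$ attached to the passages strictly increase from the highest passage to the lowest. (The part above a higher passage is the top level of a proper degeneration of the part above a lower one.) In particular, $D_\Gamma$ has only one branch at each of its points, so it is smooth, and distinct vertical components with the same value of $N$ are disjoint.

\smallskip

\noindent\textbf{(M5) Convergence.} Suppose $x_k\to x$ in $D_\Gamma$. Up to $\Aut(\Gamma)$, the subcurves of $x_k$ above the passage defining $\Gamma$ converge, as pointed stable curves, to the corresponding subcurve of $x$. If these subcurves of $x_k$ lie entirely on the top level, then suitable multiples of their differentials converge to the differential of $x$ on its top level, and to zero on the other components of the limit.

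\section{How removing a divisor affects the fundamental group}\label{sec:removing}

Cells of a symmetric $\Delta$-complex are quotients of balls, so ordinary cellular approximation does not apply to them. The following substitute suffices for our purposes.

\begin{theorem}[{\cite[Theorem~3.1]{ACP}}]\label{thm:skeleton}
Let $\Delta$ be a finite symmetric $\Delta$-complex, and let $x$ be a point of its $1$-skeleton $\Delta^{(1)}$. Then $\pi_1(\Delta^{(1)},x)\to\pi_1(\Delta,x)$ is surjective.
\end{theorem}

We will apply this only to $\Delta^\hor(\cX)$. The vertical components are discarded first, one at a time.

\begin{lemma}\label{lem:remove}
Let $D$ be a normal crossings divisor, let $E$ be an irreducible component with only one branch at each of its points, and let $W$ be the union of the other components. If $E\cap W$ is nonempty and connected, then $\Delta(W)\subset\Delta(D)$ is bijective on $\pi_0$, and surjective on $\pi_1$ for every base point.
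\end{lemma}

\begin{proof}
The stack $E$ is smooth, and $W|_E$ is a normal crossings divisor in it. A simplex of $\Delta(D)$ that is not in $\Delta(W)$ has exactly one vertex equal to $E$, and its stabilizer fixes that vertex. Apart from the vertex $E$ itself, the resulting cells are the cones over the cells of $\Delta(W|_E)$. Thus $\Delta(D)$ is the mapping cone of the natural map $\Delta(W|_E)\to\Delta(W)$. Since $\Delta(W|_E)$ is nonempty and connected, the lemma follows from van Kampen's theorem.
\end{proof}

To verify the hypothesis, we count ends. A connected manifold $Y$ has \emph{one end} if it is not compact and, for every compact $L\subset Y$, there is a compact $L'\supset L$ such that $Y\setminus L'$ lies in a single component of $Y\setminus L$.

\begin{lemma}\label{lem:connected}
Let $E$ be a compact Hausdorff space, let $A\subset E$ be closed, and let $f\colon E\setminus A\to Z$ be a proper map to a locally compact Hausdorff space. Suppose we are given a manifold $Y$ with one end, a proper map $q\colon Y\to Z$, a nonempty connected space $Y'$, and a continuous map
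\[
\phi\colon Y\times Y'\to E\setminus A
\]
whose image is dense in $E$ and which satisfies $f(\phi(y,y'))=q(y)$. Then $A$ is nonempty and connected.
\end{lemma}

\begin{proof}
If $A$ were empty, then $Y=q^{-1}(f(E))$ would be compact. So $A$ is nonempty.

Suppose $A$ is the disjoint union of nonempty closed sets $A_1$ and $A_2$. Choose disjoint open neighborhoods $U_1$ and $U_2$ of them. Then $K=E\setminus(U_1\cup U_2)$ is a compact subset of $E\setminus A$, and $L=q^{-1}(f(K))$ is compact. Choose a compact $L'\supset L$ such that $Y\setminus L'$ lies in one component $V$ of $Y\setminus L$. The connected set $\phi(V\times Y')$ misses $K$, so it lies in one of the two neighborhoods, say $U_1$.

On the other hand, $K'=f^{-1}(q(L'))$ is a compact subset of $E\setminus A$, so $U_2\setminus K'$ is open and nonempty. It therefore contains a point $\phi(y,y')$. Then $y\notin L'$, so $y\in V$, a contradiction.
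\end{proof}

\section{Counting ends using Dolbeault cohomology}\label{sec:ends}

Because of prong-matchings, a vertical divisor is built from a finite cover of its top stratum, and not from the stratum itself. We therefore need to know the number of ends of such covers. The main input is the following.

\begin{theorem}[{\cite[Theorem~C]{Mondello}}]\label{thm:mondello}
Let $g\geq2$, and let $\mu$ have non-negative entries. Then the Dolbeault cohomology of $\cP(\mu)$, with coefficients in any holomorphic vector bundle, vanishes in degrees greater than $g$.
\end{theorem}

Given non-negative types $\mu_1,\ldots,\mu_s$, let $\cP(\mu_1,\ldots,\mu_s)$ be the moduli space of lists of holomorphic differentials of these types, up to a common scalar. Every $\cP_\Gamma^\top$ is of this form. Level structures show that these orbifolds have finite covers that are manifolds. None of their components is compact, since the action of $\mathrm{SL}_2(\R)$ on any flat surface can make a saddle connection arbitrarily short while keeping the area fixed.

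\begin{proposition}\label{prop:ends}
Let $Y$ be a connected manifold that is a finite orbifold cover of a component of $\cP(\mu_1,\ldots,\mu_s)$. Then $Y$ has one end, except possibly when $s=1$ and $\mu_1=(0)$.
\end{proposition}

\begin{proof}
Suppose first that $s\geq2$. Let $\mathcal Q$ be the locus where the $s$ differentials have equal areas. Rescaling them by positive real numbers identifies $\cP(\mu_1,\ldots,\mu_s)$ with $\mathcal Q\times\R^{s-1}$. The components of $\mathcal Q$ are not compact, because they surject onto components of $\cP(\mu_1)$. So $Y$ is a product of two connected noncompact manifolds, and such a product has one end.

Now let $s=1$ and $\mu=\mu_1\neq(0)$, and let $d=2g+n-2\geq2$ be the dimension of $Y$. We claim that
\begin{equation}\label{eq:vanishing}
H^{d-1}(Y,K_Y)=H^d(Y,K_Y)=0,
\end{equation}
where cohomology is taken in the analytic topology. If $g\geq2$ and $\mu\neq(2)$, then $g+n\geq4$, so $d-1>g$. In this case \eqref{eq:vanishing} follows from Theorem~\ref{thm:mondello}, applied to the push-forward of $K_Y$. In the remaining cases, the coarse space of $\cP(\mu)$ is $M_{1,n}$ or $M_{0,6}/\mathfrak S_5$. These varieties are affine, so $Y$ is Stein and \eqref{eq:vanishing} holds again.

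By Serre duality \cite{Serre}, \eqref{eq:vanishing} implies that $H^1_c(Y,\mathcal O_Y)=0$. If $Y$ had more than one end, there would be a smooth function $u$ that takes only the values $0$ and $1$ outside a compact set, and takes each of them on an open set with noncompact closure. Then $\overline\partial u$ has compact support, so $\overline\partial u=\overline\partial v$ for some compactly supported $v$. The holomorphic function $u-v$ equals $0$ on one nonempty open set and $1$ on another. This is impossible, because $Y$ is connected.
\end{proof}

The exception is necessary, since finite covers of $\cP(0)=\cM_{1,1}$ can have many cusps. It causes no difficulty below, because a node with $\kappa_e=1$ has only one prong-matching.

\section{Horizontal edges with reflections}\label{sec:reflections}

In this section we show that two horizontal nodes can always be exchanged. We do so by deforming to a limit that has an evident symmetry.

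Let $(C,z_1,\ldots,z_n,\omega)$ be a multi-scale differential with one level and exactly two nodes $a$ and $b$. Then $\omega$ makes $S=C\setminus\{a,b\}$ into a translation surface, possibly disconnected. By stability, each component of $S$ contains a marked point. The surface is the union of a compact part and four half-infinite cylinders, two at each node, which we call its \emph{ends}.

Multiply $\omega$ by a general complex number. Then no saddle connection, i.e., no straight segment between marked points, is vertical, and neither are the closed geodesics around the ends. The residues at the two branches of a node are opposite. So the upward vertical flow enters $S$ through one of the two ends at that node, the \emph{source}, and leaves through the other, the \emph{sink}. The source and the sink at a given node have the same horizontal width.

\begin{lemma}\label{lem:lines}
There is a vertical line $\gamma$ from the source at $a$ to the sink at $b$, and a vertical line $\gamma'$ from the source at $b$ to the sink at $a$, both avoiding the marked points.
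\end{lemma}

\begin{proof}
By symmetry, it suffices to find $\gamma$. Only finitely many trajectories from the source at $a$ hit a marked point. The others form finitely many embedded bands of parallel lines. The compact part of $S$ has finite area, so each band eventually enters a sink.

Suppose they all enter the sink at $a$, and let $R$ be the closure of their union. Since the source and sink at $a$ have equal widths, $R$ contains both ends at $a$. It contains neither end at $b$.

A point of $R$ lies on a band or on a side of a band. Each side contains at most one marked point, because there are no vertical saddle connections. So every unmarked point of $R$ flows, forward or backward, into an end at $a$ without meeting a marked point. This is an open condition, and every point that satisfies it lies in $R$. Hence $R$ is open and closed away from the marked points, and is therefore a union of components of $S$. But then $R\cup\{a\}$ is an open and closed subset of $C$ that does not contain $b$, contradicting the connectedness of $C$.
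\end{proof}

\begin{proposition}\label{prop:folded}
Every edge of $\Delta^\hor(\cX)$ is folded.
\end{proposition}

\begin{proof}
An edge is a connected component $\cZ$ of the stack of multi-scale differentials with an ordered pair $(a,b)$ of distinct horizontal nodes. A general point of $\cZ$ has one level and no other nodes. Choose such a point, and lines $\gamma,\gamma'$ as in Lemma~\ref{lem:lines}. These lines are disjoint, and each of the four ends meets exactly one of them.

\smallskip

\emph{The deformation.} For $w\geq0$, cut $S$ along $\gamma$ and $\gamma'$, and insert a vertical strip $[0,w]\times\R$ into each cut. Call the result $S_w$. The orders of the marked points do not change. The holonomy of the closed geodesic around each end, oriented from left to right, increases by $w$. So the residues at $a$ are still opposite, and so are those at $b$. Thus $S_w$ is the smooth locus of a stable curve $C_w$ with a differential of type $\mu$ and two horizontal nodes. The periods are affine functions of $w$, and we obtain a path in $\cZ$.

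\smallskip

\emph{The limit curve.} Define $S_\infty$ by cutting $S$ along $\gamma$ and $\gamma'$, and attaching a half-plane to each of the four sides. The two half-planes attached along $\gamma$, together with the slit source at $a$ and the slit sink at $b$, form one end of $S_\infty$. It has total angle $2\pi$ at infinity, so it is a punctured neighborhood of a double pole $y$. Similarly, $\gamma'$ gives a double pole $y'$. Filling in these two points gives a smooth compact curve $C'$, possibly disconnected, each of whose components contains $y$ or $y'$.

Let $P$ and $P'$ be two copies of $\mathbb P^1$, with coordinate $\zeta$. Glue them to each other at $\zeta=0$ and at $\zeta=\infty$, and call the resulting nodes $a$ and $b$. Attach $C'$ by gluing $y$ to $1\in P$ and $y'$ to $1\in P'$. Let $C_\infty$ be the stable model of this pointed curve. (Stabilization is needed only when a component of $C'$ is rational and carries just one marked point, of order $0$, and one node. That marked point is then placed at $\zeta=1$.)

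We claim that $C_w\to C_\infty$ in $\overline{\cM}_{g,n}$ as $w\to\infty$. First, every compact subset of $S_\infty$ embeds isometrically in $S_w$ when $w$ is large. Next, fix a small $\epsilon>0$. The points of $S_w$ at distance more than $\epsilon w$ from the marked points form two pieces. Up to a bounded error, the first is the strip inserted along $\gamma$, with a half-disc of radius $\epsilon w$ removed from each side. Its two sides are joined below the half-discs through the slit source at $a$, and above them through the slit sink at $b$. These joining bands have bounded width, and their gluings involve bounded vertical shifts. After rescaling by $1/w$, this piece is therefore $(1+o(1))$-quasiconformal to the cylinder $\C/\Z$ with a disc of radius $\epsilon$ removed. This is $P\setminus\{0,\infty\}$ with a neighborhood of $1$ removed. In the same way, the second piece approximates $P'$. What remains between these two pieces and a large compact part of $S_\infty$ is a pair of annuli, whose moduli tend to infinity with $w$. The claim follows from the description of the topology of $\overline{\cM}_{g,n}$ by quasiconformal maps on compact subsets away from the nodes.

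\smallskip

\emph{The symmetry.} Since $\cZ$ is proper, our path has a limit point $(x,a,b)\in\cZ$, and the underlying curve of $x$ is $C_\infty$. The differentials of $x$ on $P$ and $P'$ have simple poles at $a$ and $b$. For degree reasons they have order $0$ at $\zeta=1$, so they are multiples of $d\zeta/\zeta$. It follows from (M1) that $P\cup P'$ is the top level of $x$, and that any nodes at $\zeta=1$ are vertical with $\kappa_e=1$. There are no other vertical nodes, so there is a unique choice of prong-matchings.

Let $\sigma$ be the involution of $C_\infty$ that acts by $\zeta\mapsto1/\zeta$ on both $P$ and $P'$, and by the identity elsewhere. It fixes the marked points, multiplies the differential on the top level by $-1$, and preserves the differentials on the lower levels. Since the prong-matchings are unique, $\sigma$ preserves the equivalence class of the multi-scale differential. It exchanges $a$ and $b$. Hence $(x,a,b)\cong(x,b,a)$, and the involution that exchanges the two branches preserves $\cZ$.
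\end{proof}

\section{Applications to strata of holomorphic differentials}\label{sec:applications}

Fix a component $\cX\subset\cP(\mu)$. We discard the vertical components of its boundary in order of decreasing $N$. The next proposition shows that Lemma~\ref{lem:remove} applies at each step.

\begin{proposition}\label{prop:link}
Let $E\subset\overline{\cX}$ be an irreducible component of a vertical divisor $D_\Gamma$. Let $W$ be the union of $D_\hor$ and all vertical divisors $D_{\Gamma'}\subset\overline{\cX}$ with $N(\Gamma')<N(\Gamma)$. Then $E\cap W$ is nonempty and connected.
\end{proposition}

\begin{proof}
We work with the underlying topological spaces. Every point of $E$ has a distinguished passage, the one that defines $\Gamma$. By (M2) and (M4), we have $E\cap W=A\cup B$, where
\begin{itemize}
\item $A$ is the set of points with a horizontal node or another passage above the distinguished passage, and
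\item $B$ is the set of points with a horizontal node below it.
\end{itemize}
Both sets are closed. We show that $A$ is nonempty and connected, and then that every connected component of $B$ meets $A$.

At a point of $E\setminus A$, the part above the distinguished passage is the top level, and it is a point of $\cP_\Gamma^\top$, well defined up to $\Aut(\Gamma)$. Let $Z$ be the coarse space of $\cP_\Gamma^\top/\Aut(\Gamma)$, and let
\[
f\colon E\setminus A\to Z
\]
be the resulting map. By (M5), $f$ is continuous. It is also proper. Indeed, suppose $x_k\in E\setminus A$ converges to a point of $A$. By (M5), either the top curves of $x_k$ acquire a node, or the area of one of their components tends to zero relative to that of another. In both cases $f(x_k)$ leaves every compact subset of $Z$.

Let $E^\circ\subset E$ be the dense open locus where the level graph is exactly $\Gamma$. It is connected, so by (M3) it is the image of a connected finite cover of a component of $\cP_\Gamma^\top\times\cP_\Gamma^\perp$. A finite index subgroup of a product of two groups contains a product of finite index subgroups. Hence there are connected finite covers $Y$ and $Y'$ of components of $\cP_\Gamma^\top$ and $\cP_\Gamma^\perp$, with $Y$ a manifold, and a continuous surjection
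\[
\phi\colon Y\times Y'\to E^\circ
\]
such that $f\circ\phi$ is induced by the finite map $q\colon Y\to Z$. If $\cP_\Gamma^\top\neq\cP(0)$, then $Y$ has one end, by Proposition~\ref{prop:ends}.

If $\cP_\Gamma^\top=\cP(0)$, then $\Gamma$ has a single edge $e$, with $\kappa_e=1$. There is only one prong-matching, so the gluing map is defined on coarse spaces. We may then take $Y=M_{1,1}\cong\C$, which has one end, and take $Y'$ to be a component of the coarse space of $\cP_\Gamma^\perp$. In every case, Lemma~\ref{lem:connected} shows that $A$ is nonempty and connected.

Finally, let $x\in B\setminus A$. Components of $\cP_\Gamma^\top$ are not compact, so we can move the top level of $x$ along a path that leaves every compact set. Keep the lower levels fixed. By (M3), this lifts to a path of multi-scale differentials that starts at $x$ and has constant level graph. The lifted path stays in the connected component $B_0$ of $B$ that contains $x$. Its image under $f$ is not relatively compact, so the compact set $B_0$ cannot be contained in $E\setminus A$. Thus $B_0$ meets $A$, and $A\cup B$ is connected.
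\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertical}]
List the irreducible vertical components as $E_1,\ldots,E_r$, so that $N$ is non-increasing along the list, and set
\[
W_i=D_\hor\cup E_{i+1}\cup\cdots\cup E_r.
\]
Then $\Delta(W_0)=\Delta(\cX)$ and $\Delta(W_r)=\Delta^\hor(\cX)$. By (M4), $E_i$ has one branch at each of its points, and is disjoint from the other components with the same value of $N$. So $E_i\cap W_i$ is the intersection considered in Proposition~\ref{prop:link}, and it is nonempty and connected. By Lemma~\ref{lem:remove}, each inclusion $\Delta(W_i)\subset\Delta(W_{i-1})$ is bijective on $\pi_0$ and surjective on $\pi_1$. The same is then true of their composite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizontal}]
All edges are folded, by Proposition~\ref{prop:folded}. In particular, no edge joins two distinct vertices, so each connected component of $\Delta^\hor(\cX)$ has exactly one vertex.

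By Theorem~\ref{thm:vertical}, it remains to see that the boundary of $\overline{\cX}$ is nonempty and connected. If $\mu=(0)$, the boundary is a single point. Otherwise, apply Lemma~\ref{lem:connected} to the coarse space of $\overline{\cX}$ and its boundary. Take $f$ to be the identity, $Y'$ to be a point, and $Y$ to be a connected finite cover of $\cX$ by a manifold, which has one end by Proposition~\ref{prop:ends}.

Thus the $1$-skeleton of $\Delta^\hor(\cX)$ consists of one vertex and finitely many segments, each attached to it at one end.
\end{proof}

The main theorem and its corollary now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:horizontal}, the $1$-skeleton of $\Delta^\hor(\cX)$ is a tree. So $\Delta^\hor(\cX)$ is simply connected, by Theorem~\ref{thm:skeleton}. By Theorem~\ref{thm:vertical}, $\Delta(\cX)$ is connected and its fundamental group is a quotient of the trivial group.
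\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unlabeled}]
A component with unlabeled zeros is a quotient stack $[\cX/G]$, where $G$ is a finite group of permutations of the labels. It is compactified by $[\overline{\cX}/G]$, and its boundary complex is $\Delta(\cX)/G$. Armstrong proved that if a group acts simplicially on a simply connected complex, then the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements that have a fixed point \cite{Armstrong}. We apply this to a barycentric subdivision of $\Delta(\cX)$, repeated until it is a simplicial complex. Every element of $G$ fixes the unique horizontal vertex, so the orbit space is simply connected.
\end{proof}

\begin{remark}
We have not determined the higher homology or homotopy groups of $\Delta(\cX)$, and we make no claim about strata of meromorphic differentials. Both halves of the proof use holomorphicity. In a meromorphic stratum, the top level of a vertical divisor can be rigid, or can vary in a curve with several cusps, and the lines of Lemma~\ref{lem:lines} can escape to the marked poles. Some restriction on the stratum is needed in that setting: a genus zero stratum with five marked points is $\cM_{0,5}$, whose boundary complex has the homotopy type of the Petersen graph.
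\end{remark}

\end{document}
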